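# The asymptotic shape of the invasion front in the competition model with a free boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Du–Lin model, in which a species with a Stefan-type range boundary invades a native competitor, in $\mathbb R^N$ and without symmetry. We prove that in every successful invasion the free boundary eventually becomes a $C^{1,\alpha}$ radial graph
$$|x|=ct-\tfrac{(N-1)\kappa}{c}\log t+s(x/|x|)+o(1),$$
and that both densities converge uniformly to a semi-wave. This holds for a superior invader, for weak competition and for strong competition. In the strong case, invasion is possible exactly when the bistable front has positive speed.

## 1. Introduction

After scaling, the model of Du and Lin [DL] is
$$
\begin{cases}
u_t-\Delta u=u(1-u-kv)&\text{in }\Omega(t)=\{u(t,\cdot)>0\},\\
u=0,\quad u_t=\mu|\nabla u|^2&\text{on }\partial\Omega(t),\\
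v_t-d\Delta v=rv(1-v-hu)&\text{in }\mathbb R^N,
\end{cases}\tag{1.1}
$$
with $d,r,\mu,h>0$ and $k\ge0$. We consider weak solutions (Section 2) whose initial data are continuous, bounded and nonnegative, with
$$u_0\not\equiv0\text{ compactly supported},\qquad \liminf_{|x|\to\infty}v_0(x)>0 .$$
Nothing is assumed about the shape, topology or regularity of $\Omega(0)$. We always assume one of the following.

* **(A)** $h>1$. Put $(u^*,v^*)=(1,0)$. This includes the superior invader ($k<1$) and strong competition ($k>1$).
* **(B)** $h,k<1$ (weak competition). Put $(u^*,v^*)=\big(\frac{1-k}{1-hk},\frac{1-h}{1-hk}\big)$.

Apart from borderline values, the only other regime is $h<1<k$, where $u$ dies out. We say that a solution *invades* if $(u,v)\to(u^*,v^*)$ locally uniformly as $t\to\infty$.

A *semi-wave* is a solution $(U,V)(x_1-ct)$ of (1.1) with $c>0$, $U$ nonincreasing, $V$ nondecreasing, $\{U>0\}=(-\infty,0)$, $(U,V)(-\infty)=(u^*,v^*)$ and $V(+\infty)=1$.

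### Previous results

For radial solutions and a superior invader, Du and Lin proved a spreading–vanishing dichotomy and gave rough bounds on the speed. Du, Wang and Zhou [DWZ] constructed the semi-wave and showed that the radius of $\Omega(t)$ is $ct+o(t)$. Wang, Nie and Du [WND] found the speed under weak competition, and [DLN] extends such speed results to shifting habitats. For $N=1$ and a superior invader, Wang, Qin and Wu [WQW] proved convergence to the semi-wave. Strong competition was deferred in [DWZ], and I know of no published treatment.

For a single species ($k=0$), Du, Matsuzawa and Zhou [DMZ] obtained the logarithmic shift and convergence for radial solutions. For nonradial solutions, Du, Matano and Wang [DMW] used reflection to prove eventual regularity and to confine the front to a shell of bounded width. Together these results locate a nonradial scalar front up to $O(1)$.

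### New results

Let $\mathbb S$ be the unit sphere, and write $\theta=x/|x|$.

**Theorem 1.** *Suppose that a solution of (1.1) invades. Then there is a unique semi-wave $(c,U,V)$. Let $\kappa>0$ be the constant (3.2), which depends only on $d,r,\mu,h,k$. There is $s\in C(\mathbb S)$ such that the following hold.*

1. *For all large $t$, $\Omega(t)=\{|x|<\varrho(t,\theta)\}$ with $\varrho\in C^{1,\alpha}_{\rm loc}$, and uniformly in $\theta$,*
$$\varrho(t,\theta)=ct-\frac{(N-1)\kappa}{c}\log t+s(\theta)+o(1).$$
2. *As $t\to\infty$,*
$$\sup_{x}\big|(u,v)(t,x)-(U,V)(|x|-\varrho(t,\theta))\big|\to0 .$$

*Moreover, the functions $s+\mathrm{const}$ arising from invading solutions are dense in $C(\mathbb S)$.*

So the front need not approach any sphere.

For $h,k>1$, the system without free boundary has a strictly monotone travelling front joining $(1,0)$ at $-\infty$ to $(0,1)$ at $+\infty$, with a unique speed $c_b\in\mathbb R$ [Ka].

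**Theorem 2.** *(a) The following are equivalent:*

* *some solution invades;*
* *a semi-wave exists;*
* *either $k\le1$, or $k>1$ and $c_b>0$.*

*In particular, the possibility of invasion does not depend on $\mu$.*

*(b) Let $k<1$. Every solution either invades, or satisfies $\sup_x\int_0^\infty u\,dt<\infty$ and $(u,v)\to(0,1)$ locally uniformly. In the second case $\bigcup_t\Omega(t)$ is bounded, provided $v_0=\sup v_0$ outside a compact set (for example $v_0\equiv1$).*

To my knowledge, Theorem 1 is new for the system when $N\ge2$ even for radial solutions. Its nonradial $o(1)$ statements are new even for a single species. In Theorem 2(b), I do not prove boundedness of the range for general $v_0$.

### Method

Reflection is unavailable for general $v_0$, so we have no a priori control of the geometry of the free boundary. We therefore compare the weak solution only with smooth barriers.

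Suppose the solution is asymptotically trapped between two parallel fronts. In each direction it is then definitely ahead of the inner front or definitely behind the outer one. Using this, we move the inner front out by $\eta\chi(\theta)$ and the outer front in by $\eta(1-\chi(\theta))$, where $\chi$ varies on a large length scale $L$. The new fronts are again parallel, and are closer by $\eta$. Our barriers follow them for all later time at a total cost $O(\eta/L)$. Hence the optimal gap is zero. Regularity comes last, as a consequence of flatness.

The barriers descend from Fife and McLeod [FM], the modulated fronts from Matano and Nara [MN], and the squeezing from Chen's one-dimensional argument [Ch]. Direction-dependent shifts for scalar equations without free boundary appear in [Ro, RRR].

## 2. Weak solutions

Put $z=1-v$, $W=(u,z)$, $D=\operatorname{diag}(1,d)$, $E=(u^*,z^*)=(u^*,1-v^*)$ and $\mathbf 1=(1,1)$. The equations become $W_t-D\Delta W=F(W)$, where $F=(f,g)$ and
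$$f=u(1-k-u+kz),\qquad g=r(1-z)(hu-z).$$
This system is cooperative for $u\ge0$, $z\le1$. Vector inequalities are componentwise.

We use the enthalpy formulation [Fr, DG2]. Thus $u=(e-1/\mu)^+\in L^2_{\rm loc}H^1$, where $e\ge0$ is bounded and
$$e_t-\Delta u=f(u,z)\ \text{ in distributions},\qquad e(0)=u_0+\mu^{-1}1_{\{u_0>0\}} .$$

We recall the standard $L^1$ estimate. If $(e_1-e_2)_t-\Delta(u_1-u_2)\le J$ in a cylinder $(t_0,t_1)\times O$, and $u_1\le u_2$ on its lateral boundary, then
$$\int_O(e_1-e_2)^+(t)\le\int_O(e_1-e_2)^+(t_0)+\int_{t_0}^t\!\int_OJ^+ .\tag{2.1}$$
It follows by testing with solutions of $\phi_t+a_n\Delta\phi=0$, where $a_n>0$ approximates $(u_1-u_2)/(e_1-e_2)\in[0,1]$. Lipschitz reaction terms are handled by an exponential factor in time and Gronwall's lemma.

For given $z$, the scalar problem is uniquely solvable [Fr, DG2]. Its solution has compact support at each time, by comparison with $C(1-\exp(x\cdot\nu-C't-C'))^+$ for $\nu\in\mathbb S$. By (2.1), the map $u\mapsto z\mapsto u$ is a contraction in $C([0,\tau];L^1)$ for small $\tau$. The logistic upper bounds on $u$ and $v$ then give a unique global solution of (1.1).

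Estimate (2.1) gives local comparison for the $u$-equation with $z$ given. It also gives comparison between a solution of the system and a bounded sub- or supersolution whose first component has compact support. Indeed, for ordered initial data the $z$-equation yields
$$\|(z_1-z_2)^+(t)\|_{L^1}\le C\int_{t_0}^t\|(u_1-u_2)^+\|_{L^1}.$$
This needs only one of $z_1,z_2$ to be at most $1$.

Our barriers have first component $w^+$, with $\nabla w\neq0$ on $\{w=0\}$, and enthalpy $w^++\mu^{-1}1_{\{w>0\}}$. Such a function is a weak supersolution if $w_t-\Delta w\ge f$ in $\{w>0\}$ and $w_t\ge\mu|\nabla w|^2$ on $\{w=0\}$. For subsolutions the inequalities are reversed.

We use three further facts.

**(W1)** The function $u$ is continuous for $t>0$ [DiB] and is a classical solution where it is positive. Hence $u_t-\Delta u\le f(u,z)$ in distributions on all of $\mathbb R^N$.

**(W2)** The set $\Omega(t)$ is nondecreasing, by comparison with decaying Dirichlet eigenfunctions on small balls. So if $u(t,\cdot)=0$ on an open set, then $e(t,\cdot)=e(0,\cdot)=0$ there. Consequently, an ordering between $u(t,\cdot)$ and a barrier implies the same ordering of their enthalpies.

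**(W3)** Given $\delta>0$, for every large $t$ we have $W\le E+\delta\mathbf 1$ and $z\ge-\delta$ everywhere, and $z\le\delta$ outside some ball depending on $t$.

To see (W3), note that $\inf v(1,\cdot)>0$. The first two bounds follow by comparison with the kinetic and logistic ODEs. The third holds because spatial translates of $v$ to infinity converge, along subsequences, to solutions of the Fisher–KPP equation that are at least $\inf v(1,\cdot)$ at time $1$.

## 3. Semi-waves and their linearization

For functions $Y=(Y_1,Y_2)$ of $\xi\in\mathbb R$ we use the following convention. The component $Y_1$ lives on $(-\infty,0]$ and is extended by zero. Equations and inequalities for it are imposed only on $\xi<0$, and $Y_1'(0)$ is the left derivative.

A *profile of speed $c\ge0$* is a nonincreasing $\Phi=(U,Z)$ with
$$D\Phi''+c\Phi'+F(\Phi)=0,\quad 0\le\Phi\le E,\quad U(0)=0,\quad U\not\equiv0,\quad Z(+\infty)=0.\tag{3.1}$$
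The strong maximum principle gives $Z<1$, $Z'<0$, and $U'<0$ on $(-\infty,0]$.

Also $\Phi(-\infty)=E$. Indeed, the only other possible limit is the interior saddle $E_m$, which is present when $h,k>1$. The matrix $F'(E_m)$ has a positive eigenvalue with a positive left eigenvector $\ell$. If $\Phi(-\infty)=E_m$, then (3.1) shows that $\ell\cdot D(E_m-\Phi)$ is strictly concave near $-\infty$. This is impossible for a bounded increasing function.

Thus the semi-waves are exactly the profiles with $\mu|U'(0)|=c$, where $V=1-Z$.

For a profile $\Phi$, put $\mathcal LY=DY''+cY'+F'(\Phi)Y$. Then $\mathcal L\Phi'=0$ for $\xi\ne0$.

**Lemma 3.** *(a) The derivative $\Phi'$ decays exponentially. For every continuous exponentially decaying $J$, the problem $-\mathcal LY=J$, $Y_1(0)=0$ has a unique bounded solution. It decays exponentially together with two derivatives. If $J>0$, then $Y>0$ and $Y_1'(0)<0$.*

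*(b) There is a bounded $\Pi$, with $\Pi'$ and $\Pi''$ decaying exponentially, such that*
$$-\mathcal L\Pi\ge\mathbf 1,\qquad C^{-1}U\le\Pi_1\le CU,\qquad \Pi_2\ge C^{-1}.$$

*Proof.* Take $p=(k+1,1)$ in case (A) and $p=(1,1)$ in case (B). Then $F'(E)p<0$. Also $g_z(0,0)=-r$. So there are $M>1$ and $\nu>0$ with
$$-\mathcal L(pe^{\lambda\xi})\ge\nu pe^{\lambda\xi}\qquad(|\xi|\ge M,\ |\lambda|\le\nu),$$
where only the second component is present on the right tail.

The growing supersolutions give the maximum principle for bounded functions on each tail. The decaying ones show that the Dirichlet problem on each tail, with exponentially decaying right side, has an exponentially decaying solution. In particular $\Phi'$ decays exponentially.

Next let $Y$ be bounded, with $-\mathcal LY\ge0$ and $Y_1(0)=0$. Let $m\ge0$ be minimal such that $Y-m\Phi'\ge0$ on $[-M,M]$. By the tail principle this inequality holds everywhere.

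Suppose $m>0$. The first component of $Y-m\Phi'$ is positive at $0$, hence on $(-\infty,0]$ by the strong maximum principle. Since $g_u=rh(1-Z)>0$, the second component is then positive on $\mathbb R$. This contradicts minimality. So $Y\ge0$, which gives uniqueness. The strict inequalities in (a) follow from the strong maximum principle and Hopf's lemma.

For existence, prescribe $Y(-M)$ and $Y_2(M)$, solve on the tails, and continue by the ODE to $\xi=0$. We must impose $Y_1(0)=0$ and continuity of $Y_2,Y_2'$ at $0$. These are three linear equations in three unknowns, so uniqueness implies existence.

For (b), let $-\mathcal LA=-\Phi'$ with $A_1(0)=0$. Let $P=(p_1\zeta,p_2)$, where the cutoff $\zeta$ equals $1$ for $\xi\le-1$ and vanishes near $0$. Then $-\mathcal LP$ is bounded, and is bounded below by a positive constant on the tails. Take $\Pi=C'(C''A+P)$ with $C''$ and then $C'$ large. ∎

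For a semi-wave, let $A,\hat A$ be the solutions in Lemma 3(a) with $J=-\Phi'$ and $J=-D\Phi'$ respectively. Define
$$\kappa=\frac{\mu|\hat A_1'(0)|}{1+\mu|A_1'(0)|}>0.\tag{3.2}$$
Put $\Psi=\kappa A-\hat A$ and $\Gamma=-\xi\Phi'/2$. Their first components vanish at $0$, and
$$
\begin{aligned}
\mathcal L\Psi&=\kappa\Phi'-D\Phi',&\qquad \mu\Psi_1'(0)&=\kappa,\\
\mathcal L\Gamma&=-D\Phi''-\tfrac c2\Phi',&\qquad \mu\Gamma_1'(0)&=\tfrac c2 .
\end{aligned}\tag{3.3}
$$
Moreover $|\Psi|+|\Gamma|\le C\Pi$ componentwise.

**Proposition 4.** *If $k\le1$, or if $k>1$ and $c_b>0$, a semi-wave exists. If $k>1$ and $c_b\le0$, no solution invades.*

*Proof. Step 1: subsolutions give profiles.* Let $c\ge0$, and let $Y\le E$ be a bounded weak solution of $DY''+cY'+F(Y)\ge0$. Assume $0\le Y_1\not\equiv0$, $Y_1(0)=0$, and $Y_2\le0$ on some $[a,\infty)$ with $a>0$.

Define $\bar Y_1=u^*$ on $\xi<0$ and $\bar Y_2=z^*$ on $\xi\le a$. On $[a,\infty)$, let $\bar Y_2$ be the solution of $dy''=ry(1-y)$ that decreases from $z^*$ to $0$. Then $\bar Y\ge Y$ is a nonincreasing supersolution. Monotone iteration from $\bar Y$, with zero Dirichlet condition for the first component, preserves monotonicity in $\xi$ and stays above both $Y$ and $0$. Its limit is a profile $\Phi\ge Y$ of speed $c$.

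*Step 2: a profile of speed $0$.* First let $k\le1$. Let $y$ be the decreasing solution of $y''+y^2(\varepsilon-y)=0$ with $y(-\infty)=\varepsilon$ and $y(0)=0$, extended by zero. Take $\lambda=0$ if $k<1$, and $\lambda\in(1,h)$ if $k=1$. For small $\varepsilon$, the pair $(y,\lambda y)$ is a subsolution as in Step 1.

Now let $k>1$, and let $\Phi_b$ be the bistable front in the variables $(u,z)$. Both its components are defined on $\mathbb R$, and $\Phi_b'<0$. Choose a smooth positive vector function $P$, constant near $\pm\infty$, with $F'(E)P(-\infty)<0$ and $F'(0)P(+\infty)<0$.

If $c_b>0$, then $Y=\Phi_b-\delta P$ is decreasing for small $\delta$, and
$$DY''+F(Y)=-c_b\Phi_b'-\delta\big(DP''+F'(\Phi_b)P\big)+O(\delta^2)>0 .$$
Translate the zero of $Y_1$ to the origin and replace $Y_1$ by $Y_1^+$. Step 1 then applies.

*Step 3: maximizing the speed.* Suppose a profile satisfies $\mu|U'(0)|>c$. By Lemma 3(b), $\Phi-\delta\Pi$ is a subsolution for the speed $c+\delta^2$ when $\delta$ is small. Step 1 gives a profile of this larger speed, and it still satisfies the strict inequality.

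Let $\bar c$ be the supremum of the speeds of profiles with $\mu|U'(0)|\ge c$. By Step 2 and the preceding paragraph, $\bar c>0$. Since $(-U')'+c(-U')=f\le1$, we have $|U'|\le1/c$, and so $\bar c\le\sqrt\mu$.

Take a limit of such profiles with speeds tending to $\bar c$. The limit has $\mu|U'(0)|\ge\bar c$, so $U\not\equiv0$. For every profile, the quantity $\frac d2Z'^2-r(Z^2/2-Z^3/3)$ is nonincreasing on $\xi>0$ and tends to $0$, so it is nonnegative there. This inequality passes to the limit and forces $Z(+\infty)=0$. So the limit is a profile, and maximality gives $\mu|U'(0)|=\bar c$.

*Step 4: the case $c_b\le0$.* Put $\xi=x_1-c_bt-a-C\delta(1-e^{-\beta t})$. Let $\mathcal L_b$ be the linearization at $\Phi_b$. In the system without free boundary, the function $\Phi_b(\xi)+\delta e^{-\beta t}P(\xi)$ has residual
$$\delta e^{-\beta t}\big(-C\beta\Phi_b'-\mathcal L_bP-\beta P+O(C\delta)\big).$$
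This is positive if we choose $\beta$ small, then $C$ large, then $\delta$ small. By (W3), for large $a$ this function initially lies above a large time translate of $W$. By (W1) it stays above. Since $c_b\le0$, we get $\limsup_{t\to\infty}u(t,0)<1$. ∎

## 4. Barriers with integrable error

Fix a semi-wave $(c,\Phi)$. For a function $\sigma$ on $\mathbb S$, put
$$R(t)=ct-\frac{(N-1)\kappa}{c}\log t,\qquad \xi_\sigma(t,x)=|x|-R(t)-\sigma(\theta).$$
When $N=1$, all derivatives on $\mathbb S$ are understood to be zero.

Extend $U|_{(-\infty,0]}$ to a bounded $C^2$ function $\tilde U$ on $\mathbb R$, with $\tilde U'<0$ and $\tilde U'(+\infty)=0$. Choose it to solve $\tilde U''+c\tilde U'+f(\tilde U,Z)=0$ slightly beyond $0$. Write $\tilde\Phi=(\tilde U,Z)$.

At a given time, we say that $W$ is

* *$\delta$-above $\sigma$* if $u\ge\tilde U(\xi_\sigma)-\delta$ and $z\ge Z(\xi_\sigma)-\delta$ for all $x\neq0$;
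* *$\delta$-below $\sigma$* if $u\le(\tilde U(\xi_\sigma)+\delta)^+$ and $z\le Z(\xi_\sigma)+\delta$ for all $x\ne0$.

Call $\sigma\in C(\mathbb S)$ a *lower shift* if, for every $\delta>0$, $W$ is $\delta$-above $\sigma$ at all large times. Define *upper shifts* in the same way with "$\delta$-below".

These notions control the free boundary as well as the densities. Both classes are closed under uniform limits, and every lower shift is at most every upper shift. Lower shifts may be decreased, and upper shifts increased.

Our fronts will move according to
$$S_t=R(t)^{-2}\Big(\kappa\Delta_{\mathbb S}S+\frac c2|\nabla_{\mathbb S}S|^2\Big),\qquad t\ge T.\tag{4.1}$$
The function $e^{cS/2\kappa}$ solves the heat equation on $\mathbb S$ in the time variable $\tau=\kappa\int_T^tR^{-2}=O(1/T)$. So $S(t,\cdot)$ converges uniformly to a smooth function $S_\infty$.

For $L\ge1$, put
$$b(t)=(L^2+t-T)^{-1/2}.$$

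**Proposition 5.** *There are $C_*,\delta_*,L_*>0$, depending only on the equation and the semi-wave, with the following property. Let $K\ge1$, $0<\eta\le1$, $0<\delta\le\delta_*$, $L\ge L_*$ and $T\ge T_0(K,\eta,\delta,L)$. Let $S$ solve (4.1) with*
$$|S|\le K,\qquad R^{-j}|\nabla_{\mathbb S}^jS|\le\eta b^j\quad(1\le j\le4,\ t\ge T).\tag{4.2}$$
*Let $W$ be any solution, with any origin of time.*

* *If $W$ is $\delta$-above $S(T,\cdot)$ at time $T$, then $S_\infty-C_*(\delta+\eta/L)$ is a lower shift.*
* *If $W$ is $\delta$-below $S(T,\cdot)$ at time $T$, then $S_\infty+C_*(\delta+\eta/L)$ is an upper shift.*

*Proof.* Put
$$H=\frac{N-1}R-\frac{\Delta_{\mathbb S}S}{R^2},\qquad G=\frac{|\nabla_{\mathbb S}S|^2}{R^2},\qquad\beta=\frac1{2\|\Pi\|_\infty},$$
$$q(t)=C_1(\delta+\eta/L)e^{-\beta(t-T)}+C_1\eta b^3,\qquad m(t)=C_0\delta+C_2\int_T^tq .$$
The constants $C_0,C_1,C_2\ge1$ are fixed below, before $\delta_*$ and $L_*$. Since $\int_T^\infty b^3=2/L$, we have $m(\infty)\le C_*(\delta+\eta/L)$. For $\delta_*$ small and $L_*$ large, $q$ and $m$ are small and $q'\ge-\beta q$.

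For $|x|\ge R/4$, define
$$\xi=\xi_{S(t,\cdot)}\mp m(t),\qquad W^\pm=\Phi(\xi)+H\Psi(\xi)+G\Gamma(\xi)\pm q\Pi(\xi).$$
Because $|\Psi_1|+|\Gamma_1|+\Pi_1\le CU$, the first component is positive exactly where $\xi<0$.

*Geometric estimates.* If $T\ge L^2$, then $1/t\le b^2$. So for large $T_0$ we also have $(K+\log t)/t\le\eta b$. Put $a=|H|+G$. From (4.1) and (4.2) we obtain, with constants independent of $K$,
$$a\le C(t^{-1}+\eta b^2)\le CL^{-2},$$
$$a^2+|H_t|+|\nabla H|+|\Delta H|+|G_t|+|\nabla G|+|\Delta G|\le C\eta b^3 .$$

Direct differentiation gives
$$|\nabla\xi|^2=1+\frac{|\nabla_{\mathbb S}S|^2}{|x|^2},\qquad \Delta\xi=\frac{N-1}{|x|}-\frac{\Delta_{\mathbb S}S}{|x|^2}.$$
Also $|R/|x|-1|\le C(K+|\xi|)/t$ and $R'=c-\kappa(N-1)/R+O(t^{-2}\log t)$. Therefore
$$
\begin{aligned}
-\xi_t&=c-\kappa H+\tfrac c2G\pm m'+O(\eta b^3),\\
|\nabla\xi|^2&=1+G+O\big((1+|\xi|)\eta b^3\big),\\
\Delta\xi&=H+O\big((1+|\xi|)\eta b^3\big).
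\end{aligned}\tag{4.3}
$$
The factors $1+|\xi|$ will only multiply exponentially decaying functions.

*The free boundary condition.* By (3.3), at $\xi=0$,
$$-\mu\,\partial_\xi W_1^\pm=c-\kappa H-\tfrac c2G+O(q).$$
Since $\eta b^3\le q$, (4.3) gives
$$-\xi_t-\mu|\partial_\xi W_1^\pm|\,|\nabla\xi|^2=\pm C_2q+O(q),$$
with an implied constant independent of $C_0,C_1,C_2$. Fix $C_2$ larger than that constant. Then the Stefan inequality holds with the required sign.

*The equations.* Expand $\mathcal N^\pm=W^\pm_t-D\Delta W^\pm-F(W^\pm)$ using (4.3). The zeroth-order term vanishes by (3.1). The coefficients of $H$ and $G$ are, respectively,
$$\kappa\Phi'-D\Phi'-\mathcal L\Psi\qquad\text{and}\qquad-\tfrac c2\Phi'-D\Phi''-\mathcal L\Gamma .$$
Both vanish by (3.3). What remains is
$$\pm\mathcal N^\pm=-q\mathcal L\Pi+q'\Pi-m'\Phi'+O\big(\eta b^3+C_2q(a+q)\big).$$
The first three terms sum to at least $\frac q2\mathbf 1$. Take $C_1$ large, and then $\delta_*$ small and $L_*$ large. This gives $\pm\mathcal N^\pm\ge\frac q4\mathbf 1$.

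Near the origin we use the spatially constant function $E\pm q\Pi(-\infty)$. It satisfies the same inequality, because $-F'(E)\Pi(-\infty)\ge\mathbf 1$. Join it to $W^\pm$ by a cutoff on $R/4\le|x|\le R/2$. There the two functions and their derivatives differ by an amount exponentially small in $t$. For large $T_0$, the margin $q/4$ absorbs this error.

*The initial ordering.* Choose $C_0$ so that
$$C_0\Pi_2\ge2,\qquad C_0\Pi_1\ge2\ \text{ on }(-\infty,-1],\qquad C_0|\tilde U'|\ge1\ \text{ on }[-2,1].$$
For $T\ge1/\delta$ we have $a(T)\le C(\delta+\eta/L)$. Since $|\Psi|+|\Gamma|\le C\Pi$, a large $C_1$ gives $\pm(W^\pm-\Phi(\xi))\ge C_0\delta\Pi(\xi)$ at time $T$, up to the cutoff error.

This term covers the error $\delta$ in the second component, and in the first component where $\xi\le-1$. Where $\xi\ge-1$, the error in the first component is covered by the translation $m(T)=C_0\delta$. So the two hypotheses give $W^-\le W$ and $W\le W^+$ at time $T$, respectively.

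By comparison the ordering persists. As $t\to\infty$, we have $q,H,G\to0$, $S\to S_\infty$ and $m\to m(\infty)$. The proposition follows. ∎

The next lemma supplies solutions that satisfy (4.2).

**Lemma 6.** *Let $\sigma$ be smooth with $|\sigma|\le K$, and let $0<\eta\le1$. Let $\chi:\mathbb S\to[0,1]$ satisfy $|\nabla_{\mathbb S}^j\chi|\le C_N(R(T)/L)^j$ for $j\le4$. If $T\ge T_0(\sigma,\eta,L)$, the solution of (4.1) with $S(T,\cdot)=\sigma+\eta\chi$ satisfies*
$$|S|\le K+1,\qquad R^{-j}|\nabla^j_{\mathbb S}S|\le C_K\,\eta b^j\quad(1\le j\le4).$$
*The constant $C_K$ depends on $\sigma$ only through $K$.*

*Proof.* The first bound is the maximum principle. Write $e^{cS(T)/2\kappa}=\Theta_0+\Theta_1$ with $\Theta_0=e^{c\sigma/2\kappa}$. For large $T$ we have $\|\Theta_1\|_{C^j}\le C_K\eta(R(T)/L)^j$ for $0\le j\le4$. The heat semigroup estimates on $\mathbb S$ give
$$|\nabla_{\mathbb S}^je^{\tau\Delta_{\mathbb S}}\Theta_0|\le C(\sigma),\qquad |\nabla_{\mathbb S}^je^{\tau\Delta_{\mathbb S}}\Theta_1|\le C_K\eta\big(\tau+L^2/R(T)^2\big)^{-j/2}.$$
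Since $R$ is increasing, $R(t)^2\big(\tau+L^2/R(T)^2\big)\ge\kappa(t-T)+L^2$. Also $C(\sigma)R^{-j}\le\eta b^j$ for large $T$. Now take logarithms and use the chain rule. ∎

**Corollary 7.** *If a semi-wave exists, some solution invades. Every invading solution has a constant lower shift and a constant upper shift.*

*Proof.* Apply Proposition 5 with $S\equiv0$, $\eta=1$, $L=L_*$ and $\delta=\delta_*$. Any solution that is $\delta_*$-above $0$ at a sufficiently large time $T$ has a lower shift. By (W3), it invades.

Now let $W$ invade, and fix such a $T$. By local convergence to $E$ and (W3), the function $W(t_1,\cdot)$, regarded as data at time $T$, is $\delta_*$-above $0$ once $t_1$ is large.

For the upper bound, first fix $t_1$ so that (W3) holds with $\delta_*/2$. Then $W(t_1,\cdot)$, regarded as data at time $T$, is $\delta_*$-below $0$ once $T$ is large.

Time translations change shifts only by constants, because $R(t+t')-R(t)\to ct'$. ∎

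## 5. A local gain

The following lemma turns a strict inequality behind the front into a strict inequality across the free boundary. It assumes no regularity of that boundary. It is essential that the gain $\gamma$ does not depend on $\sigma$.

**Lemma 8.** *Given $a\in(0,1/4)$ and $\Lambda>1$, there is $\gamma>0$ with the following property. Let $\sigma$ be a smooth lower shift and put $\iota=1$, or a smooth upper shift and put $\iota=-1$. Let $T$ be large, depending on $W,\sigma,a,\Lambda$, and let $\theta\in\mathbb S$.*

*Suppose that at time $T-2$ we have $\iota(u-U(\xi_\sigma))\ge a$ on a ball of radius $a$. Suppose this ball lies in $\{\xi_\sigma(T-2,\cdot)<-1/2\}$ and within distance $\Lambda$ of $(R(T)+\sigma(\theta))\theta$.*

*Then at time $T$, at the points of the ray through $\theta$ where $|\xi_\sigma|\le\Lambda$,*
$$
\begin{aligned}
&u\ge\tilde U(\xi_\sigma)+\gamma, &&z\ge Z(\xi_\sigma)+\gamma&&\text{if }\iota=1,\\
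&u\le(\tilde U(\xi_\sigma)-\gamma)^+, &&z\le Z(\xi_\sigma)-\gamma&&\text{if }\iota=-1.
\end{aligned}
$$

*Proof.* Move the space-time origin to $\big(T-1,(R(T-1)+\sigma(\theta))\theta\big)$, and take the $x_1$-axis along $\theta$. Write $x=(x_1,x')$ and $\xi=x_1-ct$, with $-1\le t\le1$. On bounded sets, $\xi_\sigma=\xi+o(1)$ as $T\to\infty$, uniformly in $\theta$. Below, only the $o(1)$ terms depend on $\sigma$.

*Step 1: behind the front.* Put $y_1=\iota(u-U(\xi))$ and $y_2=\iota(z-Z(\xi))$. On bounded sets $y_1,y_2\ge-o(1)$. Moreover,
$$
\begin{aligned}
(\partial_t-\Delta+C)y_1&\ge-o(1)&&\text{on compact subsets of }\{\xi<0\},\\
(\partial_t-d\Delta+C)y_2&\ge rh(1-Z)y_1-o(1)&&\text{on bounded sets.}
\end{aligned}
$$
For the first inequality, we use that $u>0$ on those sets if $\iota=1$, and (W1) if $\iota=-1$.

In the coordinates $(\xi,x')$, compare $y_1$ with the solution of the homogeneous linear Dirichlet problem on a fixed large domain compactly contained in $\{\xi<0\}$. As datum at $t=-1$, take $a/2$ times the indicator of the given ball. The possible balls form a compact family.

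It follows that, on each compact subset of $\{\xi<0,\ -1<t\le1\}$ and for large $T$, the function $y_1$ has a positive lower bound depending only on that set, $a$ and $\Lambda$. The second inequality then gives such a bound for $y_2(1,\cdot)$ on every compact set.

*Step 2: across the front.* Let $\alpha_0=\min(c/4,1/2)$ and $Q=(0,1]\times B_{c+2}$. Put
$$\psi=-\xi+\alpha_0(2t-1)-|x'|^2,\qquad\varphi=e^{\lambda\psi}-e^{Mt},\qquad w=\tilde U(\xi)+\iota\varepsilon\varphi .$$
We have $|\nabla\psi|\ge1$ and $\psi_t+2c\psi_{x_1}\le-c/2$. So, for any fixed $C$, we can choose $M$ and then $\lambda$ so large that $e^{\lambda\alpha_0/2}\ge e^M+1$ and
$$\varphi_t-\Delta\varphi+C|\varphi|\le-1,\qquad\varphi_t+2c\varphi_{x_1}+C|\varphi|\le-1 .$$

For small $\varepsilon$, $\tilde U$ solves its ODE on $Q\cap\{w\ge0\}$. On $Q\cap\{w=0\}$ we have $|\xi|\le C\varepsilon|\varphi|$. Using $\mu\tilde U'(0)=-c$, we obtain
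$$
\begin{aligned}
\iota\big(w_t-\Delta w-f(w,z)\big)&\le\varepsilon\big(\varphi_t-\Delta\varphi+C|\varphi|\big)+O(\varepsilon^2)+o(1)&&\text{in }\{w>0\},\\
\iota\big(w_t-\mu|\nabla w|^2\big)&\le\varepsilon\big(\varphi_t+2c\varphi_{x_1}+C|\varphi|\big)+O(\varepsilon^2)&&\text{on }\{w=0\},
\end{aligned}
$$
where $C$ does not depend on $M$ or $\lambda$. So, for small fixed $\varepsilon$ and large $T$, the function $w^+$ is a subsolution of the $u$-equation in $Q$ if $\iota=1$, and a supersolution if $\iota=-1$.

We check that $\iota(u-w^+)\ge0$ on the parabolic boundary of $Q$. Where $\xi\le-\alpha_0/2$, this follows from Step 1 if $\varepsilon$ is small.

At the other boundary points we have $\psi\le-\alpha_0/2$. This is clear at $t=0$. On the lateral boundary it holds because $\xi>-\alpha_0/2$ and $\psi>-\alpha_0/2$ together force $|x'|<1$ and $|x_1|<c+1$. Hence $\varphi\le-1/2$ at these points, and the ordering follows from the definition of a shift for large $T$.

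By local comparison, $\iota(u-w^+)\ge0$ in $Q$. At $t=1$, $x'=0$ and $|\xi|\le\alpha_0/2$ we have $\varphi\ge1$, which gives the claim for $u$ there.

For $\xi\le-\alpha_0/2$, the claim follows from Step 1. For $\xi\ge\alpha_0/2$ and $\iota=1$, it holds because $\tilde U+\gamma\le0$ for small $\gamma$. For $\xi\ge\alpha_0/2$ and $\iota=-1$, it holds because $u=0$ there for large $T$. ∎

## 6. Convergence

**Proposition 9.** *For every invading solution, some $s\in C(\mathbb S)$ is both a lower and an upper shift.*

*Proof.* Call $(\sigma,\omega)$ a *bracket* if $\sigma$ is a smooth lower shift, $\omega$ is a constant, and $\sigma+\omega$ is an upper shift. Let $\omega_*\ge0$ be the infimum of the widths $\omega$ of brackets.

By Corollary 7, there is $K_1$ such that $-K_1$ is a lower shift and $K_1$ is an upper shift. So $\omega_*\le2K_1$, and every bracket with $\omega\le\omega_*+1$ satisfies $|\sigma|\le K:=3K_1+1$.

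Suppose that $\omega_*>0$.

*Step 1: an alternative in each direction.* Consider a bracket with $\omega\le\omega_*+1$ and a large $T$. Put
$$x_\theta=(R(T-2)+\sigma(\theta)-1)\theta,\qquad 2a_0=U(-1-\omega_*)-U(-1)>0,$$
$$\Sigma=\{\theta\in\mathbb S:\ u(T-2,x_\theta)\ge U(-1)+a_0\}.$$
For $\theta\notin\Sigma$ we have $u(T-2,x_\theta)\le U(-1-\omega)-a_0$.

Since $\sigma$ is a lower shift, $u$ is positive in a parabolic neighbourhood of fixed size of $(T-2,x_\theta)$. Interior estimates bound $\nabla u$ there independently of the bracket. Hence there is $a\in(0,1/4)$, independent of the bracket, such that at time $T-2$, on $B_a(x_\theta)$,
$$u\ge U(\xi_\sigma)+a\quad\text{if }\theta\in\Sigma,\qquad u\le U(\xi_{\sigma+\omega})-a\quad\text{if }\theta\notin\Sigma.\tag{6.1}$$

*Step 2: choice of constants.* We make the following choices, in this order.

1. Choose $L\ge L_*$ with $C_*(1+C_K)/L\le1/4$.
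2. Choose $\Lambda\ge L+2c+\omega_*+5$ with $|\tilde\Phi'(\xi)|\le1/(2L)$ for $|\xi|\ge\Lambda-1$.
3. Take $\gamma=\gamma(a,\Lambda)$ from Lemma 8.
4. Choose $\eta\in(0,1)$ with $\eta\|\tilde\Phi'\|_\infty\le\gamma$, $C_K\eta\le1$ and $\delta:=\eta/L\le\delta_*$.
5. Choose a bracket with $\omega<\omega_*+\eta/2$.
6. Take $T$ sufficiently large.

*Step 3: a narrower bracket.* Let $\chi$ be the convolution of $1_\Sigma$ with a smooth rotation-invariant probability kernel on $\mathbb S$ of radius $L/R(T)$. For $N=1$, take $\chi=1_\Sigma$. Then $\chi$ satisfies the hypotheses of Lemma 6.

We claim that $W$ is $\delta$-above $\sigma+\eta\chi$ at time $T$. For large $T$ it is $(\delta/2)$-above $\sigma$. This settles the directions where $\chi=0$. It also settles the points where $|\xi_\sigma|>\Lambda$, since there a translation by at most $\eta$ changes $\tilde\Phi$ by at most $\delta/2$.

If $\chi(\theta)>0$, then $\theta$ is within distance $L/R(T)$ of $\Sigma$. By (6.1), Lemma 8 applies on this ray. Its gain $\gamma\ge\eta\|\tilde\Phi'\|_\infty$ proves the claim at the remaining points.

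Likewise, if $\chi(\theta)<1$, then $\theta$ is within distance $L/R(T)$ of $\mathbb S\setminus\Sigma$. The same argument for the upper shift shows that, at time $T$, $W$ is $\delta$-below
$$\sigma+\omega-\eta(1-\chi)=(\sigma+\eta\chi)+(\omega-\eta).$$

Let $S$ solve (4.1) with $S(T,\cdot)=\sigma+\eta\chi$. Then $S+\omega-\eta$ also solves (4.1). By Lemma 6, Proposition 5 applies to both, with $C_K\eta$ in place of $\eta$. The loss on each side is
$$C_*(\delta+C_K\eta/L)\le\eta/4 .$$
So $S_\infty-\eta/4$ is a smooth lower shift and $S_\infty+\omega-3\eta/4$ is an upper shift. This is a bracket of width $\omega-\eta/2<\omega_*$, a contradiction.

Hence there are brackets $(\sigma_n,\omega_n)$ with $\omega_n\to0$. Since $\sigma_m\le\sigma_n+\omega_n$ for all $m,n$, the sequence $\sigma_n$ converges uniformly. Its limit is the required $s$. ∎

## 7. Proofs of the theorems

### Theorem 2(a)

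By Proposition 4, the first condition implies the third, and the third implies the second. By Corollary 7, the second implies the first. ∎

### Theorem 1

A semi-wave exists by Theorem 2(a). Proposition 9 gives
$$\sup_x|W-\Phi(\xi_s)|\to0,\qquad\{\xi_s<-\varepsilon\}\subset\Omega(t)\subset\{\xi_s<\varepsilon\}\tag{7.1}$$
for every $\varepsilon>0$ and all large $t$. This holds whichever semi-wave was fixed in Section 4. Since (7.1) determines $c$ and $\Phi$ from $W$, the semi-wave is unique.

*Regularity.* We use the flatness theorem of Ferrari, Forcillo, Giovagnoli and Jesus [FFGJ, Theorem 1.3 and the reduction following it], which extends [DFS]. We need only the case of constant slope.

> Given $c>0$, there are $\varepsilon_0,c_0>0$ such that the following holds for small $\lambda$. Let $w\ge0$ be a viscosity solution of $w_t-\Delta w=J$ in $\{w>0\}$, $w_t=|\nabla w|^2$ on $\partial\{w>0\}$, in $(-2\lambda,0]\times B_{2\lambda}$, with the origin on the free boundary. Suppose that $J$ is continuous, $|J|\le\varepsilon_0^2$, and
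> $$c(x_N+ct-\varepsilon_0\lambda)^+\le w\le c(x_N+ct+\varepsilon_0\lambda)^+ .$$
> Then the free boundary is a $C^{1,\alpha}$ graph in the $x_N$-direction in $[-c_0\lambda,0]\times B_\lambda$.

Here a viscosity solution is a continuous function that cannot be touched from above by a strict classical supersolution $\varphi^+$, or from below by a strict classical subsolution.

The function $w=\mu u$ has this property, with $J=\mu f(u,z)$. Suppose $\varphi^+$ touches it from above at a point $(t_0,x_0)$ of $\overline{\{w>0\}}$. Apply local comparison, in a small backward cylinder, with the positive part of
$$\varphi+|x-x_0|^4+(t-t_0)^2-\varepsilon .$$
Either this contradicts the contact directly, or it shows that $w$ vanishes near $x_0$ up to time $t_0$. In the latter case, the local barrier $C\big(1-\exp(\rho-|x-x_0|-C'(t-t_0))\big)^+$, with $\rho$ small, shows that $w$ vanishes near $x_0$ slightly longer. This is again a contradiction. Contact from below is excluded by the opposite perturbation.

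Now centre coordinates at a free boundary point at a large time, with the $x_N$-axis pointing radially inward. For $N=1$, add a dummy variable. We have $\mu\tilde U(\xi)=-c\xi+O(\xi^2)$. So Proposition 9 and the uniform continuity of $s$ give the flatness inequalities with $O(\lambda^2)+o(1)$ in place of $\varepsilon_0\lambda$. They also give $|J|\le C\lambda+o(1)$.

Fix $\lambda$ small. The quoted theorem then applies at every free boundary point at all large times. So the free boundary is $C^{1,\alpha}$ and transversal to the rays from the origin. By (7.1), all its intersections with a given ray lie in one such ball $B_\lambda$, so there is exactly one. This defines $\varrho$, and statements 1 and 2 follow from (7.1).

*Density.* Let $\sigma$ be smooth, and let $\delta,\eta$ be small. At a large time $T$, start from the data $\Phi(\xi_\sigma(T,\cdot))$, cut off to equal $E$ near the origin. These data are both $\delta$-above and $\delta$-below $\sigma$.

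By Lemma 6 with $\chi=0$ and Proposition 5, the solution invades and
$$\|s-S_\infty\|_\infty\le C_*(\delta+C_K\eta/L_*).$$
Also $S_\infty\to\sigma$ uniformly as $T\to\infty$. Resetting the initial time to $0$ adds a constant to $s$. ∎

### Theorem 2(b)

We first show that the solution invades if some $\Omega(t)$ contains a sufficiently large ball. Choose $\varepsilon>0$ with $a:=1-k-k\varepsilon>0$. At large times $v\le1+\varepsilon$, so $u$ is a supersolution of the Stefan problem with reaction $u(a-u)$.

Radial solutions of that problem converge locally uniformly to $a$ whenever the initial radius exceeds a constant depending only on $a$ and $N$ ([DG1]; see [DL, Propositions 4.1 and 4.2]). By (W2) and comparison, $\liminf_{t\to\infty} u\ge a$ locally uniformly.

Every limit of time translates of $W$ is therefore an entire classical solution lying between $(a,0)$ and $E$. The kinetic trajectory starting from $(a,0)$ tends to $E$. By comparison, every such limit equals $E$, so the solution invades.

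Next put $I(t,x)=\int_0^tu(t',x)\,dt'$. Integrating the enthalpy equation gives
$$\Delta I=e(t)-e(0)-\int_0^tf .$$
Hence $|\Delta(1+I)|\le C(1+I)$, uniformly in $t$. By the elliptic Harnack inequality,
$$1+I(t,y)\ge C_\rho^{-1}\big(1+I(t,x)\big)\qquad\text{for }|x-y|\le\rho .$$
If $I$ is unbounded, then the sets $\Omega(t)$ contain arbitrarily large balls, and the solution invades.

If $I$ is bounded, then $u\to0$ locally uniformly, by (W1) and the local maximum estimate for subsolutions. On any fixed large ball, $v$ is then eventually a positive supersolution of $v_t-d\Delta v=rv(1-\varepsilon-v)$, for any $\varepsilon>0$. Together with (W3), this gives $v\to1$ locally uniformly.

Finally, suppose that $u_0=0$ and $v_0=\sup v_0$ outside $B_\rho$. We use reflection as in [DMW]. On any half-space disjoint from $B_\rho$, $W$ lies below its mirror image initially, and hence for all time by comparison.

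If $|x|>|y|+2\rho$, the half-space of points closer to $x$ than to $y$ is disjoint from $B_\rho$. Therefore $u(t,x)\le u(t,y)$. So an unbounded range contains arbitrarily large balls, which forces invasion. ∎
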